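\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\HMRb}{\overline{\mathit{HMR}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremint}{Theorem}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definitionint}{Definition}
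\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remarkint}{Remark}

\begin{document}

\title{Real monopoles, semi-infinite spheres, and mod 2 indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the bar version $\HMRb_*$ of the real monopole Floer homology of a three-manifold with an involution fixing a link, for every real spin$^c$ structure and with no restriction on the first Betti number. In the torsion case the answer is the homology of multiplication by one explicit element in the mod $2$ exterior algebra on $b$ generators, where $b$ is the rank of the anti-invariant first cohomology. This element is built from a quadratic and a cubic invariant, both given by elementary counts. It follows that the group never vanishes: its rank is at least $2^{\lceil b/2\rceil}$, and this bound is sharp for every $b$.

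For the proof, we replace the family of real Dirac operators by a diagonal family with the same index in $KO^1$. The coupled Morse homology of a diagonal family is computed by the cellular chains of a semi-infinite sphere with a strict action of $\Z^b$. A stationary phase argument in characteristic two then reduces this complex to the exterior algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textbf{Results in real monopole Floer homology.}
In \cite{Li}, Li constructs Floer homology groups over $\F=\F_2$ for a closed, connected, oriented three-manifold $Y$ with an involution $\iota$, whose fixed set we take to be a non-empty link. They depend on a \emph{real spin$^c$ structure} $\fs$. This is a spin$^c$ structure $(S,\rho)$ together with an antilinear involution $\tau$ of $S$ which covers $\iota$ and is compatible with Clifford multiplication. We are concerned with the version $\HMRb_*(Y,\iota,\fs)$, which is built from reducible solutions. It agrees with the `to' version in high degrees and, up to a shift, with the `from' version in low degrees.

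Let $b$ be the rank of the anti-invariant part $H^1(Y;\Z)^-$. The group can be read off from its definition in three situations:
\begin{enumerate}[label=(\roman*)]
\item If $c_1(\fs)$ is not torsion, it is zero.
\item If $b=0$, it has dimension one in each degree. This is the setting of the real Floer homotopy type of \cite{KMT} and of the comparison theorem of \cite{Xiao}.
\item If $c_1(\fs)$ is torsion and the Dirac operators of all reducible solutions are invertible, as for an invariant metric of positive scalar curvature, it has dimension $2^b$ in each degree.
\end{enumerate}
To our knowledge the group has not been determined in general, nor shown to be non-zero for all torsion $\fs$. The ordinary group $\overline{\mathit{HM}}_*$ is much better understood. It is governed by the triple cup product, and it was computed rationally by Kronheimer and Mrowka \cite[Chapter 35]{KM} and integrally by Lin and Miller Eismeier \cite{LME}. See \cite{Lid} for the Heegaard Floer counterpart over $\F$, and \cite{Lin} for the $\mathrm{Pin}(2)$ theory. In the real theory the triple cup product vanishes identically on $H^1(Y;\Z)^-$, because $\iota$ preserves orientation. Its place is taken by the following secondary invariant.

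Call a map $u:Y\to U(1)$ \emph{real} if $u\circ\iota=\bar u$. Every class in $H^1(Y;\Z)^-$ is represented by a real map, and the constant map $-1$ is real. Given a triple $u=(u_1,u_2,u_3)$ of real maps, consider
\[
Z=u^{-1}(-1,-1,-1).
\]
After a generic homotopy through real maps, $Z$ consists of finitely many free orbits at which $u$ is a local diffeomorphism, and of fixed circles $K$ along which $du$ is injective on the normal bundle. A normal framing of such a circle turns $du$ into a loop of injections $\R^2\to\R^3$. Choose the framing so that this loop is null-homotopic, and let $v$ be its first unit vector. Then $i\rho(v)$ is a reflection of the real plane bundle $S^\tau|_K$. We call $K$ \emph{periodic} if the line bundle fixed by this reflection is trivial.

\begin{definitionint}
The \emph{real triple product} of $u_1,u_2,u_3$ is
\[
\mu(u_1,u_2,u_3)=\#\{\text{free orbits in }Z\}+\#\{\text{periodic circles in }Z\}\in\F .
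\]
\end{definitionint}

We show in Section \ref{sec:index} that $\mu$ is a mod $2$ index, so it does not depend on the choices. Now fix real maps $u_1,\dots,u_b$ representing a basis of $H^1(Y;\Z)^-$, and for distinct indices put
\[
q_{ij}=\mu(u_i,u_j,-1),\qquad c_{ijk}=\mu(u_i,u_j,u_k).
\]
These numbers are symmetric in their indices. In the exterior algebra $\Lambda=\F[x_1,\dots,x_b]/(x_1^2,\dots,x_b^2)$ define
\begin{equation}\label{Omega}\tag{$*$}
\Omega_{q,c}=1+\prod_{i<j}(1+q_{ij}x_ix_j)+\sum_i x_i\Bigg(1+\prod_{j\ne i}(1+q_{ij}x_j)\prod_{\substack{j<k\\ j,k\neq i}}(1+c_{ijk}x_jx_k)\Bigg).
\end{equation}
This element has no constant or linear term, and its quadratic part is $\sum_{i<j}q_{ij}x_ix_j$. Any $\Omega\in\Lambda$ without constant term squares to zero, and we write $H(\Lambda,\Omega)$ for the homology of multiplication by $\Omega$.

\begin{theoremint}\label{main}
Let $\fs$ be a real spin$^c$ structure on $(Y,\iota)$ with $c_1(\fs)$ torsion. Then in every degree $d$ of the relative $\Z$-grading,
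\[
\HMRb_d(Y,\iota,\fs)\cong H(\Lambda,\Omega_{q,c}).
\]
\end{theoremint}

We call the common dimension $h(Y,\iota,\fs)$ of these groups the \emph{rank}. If $\upsilon$ is the operator of degree $-1$ attached to a component of the fixed link, then $\HMRb_*$ is a free $\F[\upsilon,\upsilon^{-1}]$-module of this rank; see Remark \ref{module}. The formula gives the following non-vanishing theorem.

\begin{theoremint}\label{bounds}
Suppose that $c_1(\fs)$ is torsion, and let $2m$ be the rank of the alternating matrix $(q_{ij})$. Then
\[
2^{\lceil b/2\rceil}\le h(Y,\iota,\fs)\le 2^{\,b-m}.
\]
The upper bound is attained if $b-2m\le2$. Moreover $h=2^b$ if and only if all $q_{ij}$ and $c_{ijk}$ vanish.
\end{theoremint}

As with Sullivan's theorem on triple cup products \cite{Sul}, the invariants are subject to no constraints.

\begin{theoremint}\label{realize}
For every $b$, every collection $(q_{ij})_{i<j}$, $(c_{ijk})_{i<j<k}$ of elements of $\F$ arises from some $(Y,\iota,\fs)$ with $c_1(\fs)=0$. In particular, the rank $2^{\lceil b/2\rceil}$ occurs for every $b$.
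\end{theoremint}

\begin{remarkint}
The rank need not be a power of two: if $b=3$, $q=0$ and $c_{123}=1$, then $\Omega_{q,c}=x_1x_2x_3$ and $h=6$. It is also not determined by $(Y,\iota)$ and the underlying spin$^c$ structure. The torsion spin$^c$ structure on $T^3$ has two real structures, for the same involution, with ranks $2$ and $4$ (Example \ref{torus}).
\end{remarkint}

\medskip

\textbf{Coupled Morse theory for real families.}
Kronheimer and Mrowka \cite[Chapter 33]{KM} attach a \emph{coupled Morse homology} to a family of self-adjoint operators over a closed manifold. For a family $L$ on a real Hilbert space the same construction gives $\F$-vector spaces $\bar H_*(L)$, and $\HMRb_*$ is the case of the real Dirac operators over the torus $\T=\R^b/\Z^b$ of reducible solutions. A real family has an index in $KO^1(\T)$. For the Dirac family it is a push-forward in $KR$-theory, which is also considered by Bonciocat \cite{Bon} in connection with gradings and orientations.

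Write $z_i\in KO^1(\T)$ for the generator pulled back from the $i$th circle, and $\eta\in KO^{-1}(\mathrm{pt})$ for the non-zero element. We will deduce Theorem \ref{main} from an index computation and the following statement.

\begin{theoremint}\label{families}
Let $L$ be a real family over $\T$, in the sense of Definition \ref{def:family}, with
\begin{equation}\label{class}\tag{$**$}
\ind L=\sum_{i<j}q_{ij}\,\eta\, z_iz_j+\sum_{i<j<k}c_{ijk}\,\eta^2z_iz_jz_k .
\end{equation}
Then $\bar H_d(L)\cong H(\Lambda,\Omega_{q,c})$ for every $d$.
\end{theoremint}

\medskip

\textbf{Semi-infinite spheres and stationary phase.}
The integral formula of \cite{LME} also involves an inhomogeneous, basis-dependent element of an exterior algebra. There its higher terms are identified by rational characteristic classes. These are not available for the class \eqref{class}, which is $2$-torsion.

We use instead that \eqref{class} is the index of a \emph{diagonal} family, whose eigenlines are permuted by $\Z^b$. Semi-infinite projective spaces can be approximated by finite-dimensional Thom spaces, as in the work of Cohen, Jones and Segal \cite{CJS}. For a diagonal family the Thom isomorphisms between these approximations are cross products with coordinate lines, and modulo $2$ they commute on the chain level. This produces a complex with a strict $\Z^b$-action whose hyperhomology is $\bar H_*(L)$ (Section \ref{sec:model}). The resulting differential is multiplication by a single element of a commutative ring. Up to a unit and a change of variables, $\Omega_{q,c}$ is the critical value of that element (Section \ref{sec:algebra}).

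\bigskip

\section{Coupled Morse homology of real families}\label{sec:morse}

We first fix definitions and state the analytic facts that we take from the literature. We then prove that the homology depends only on the index class, even for families whose eigenvalues grow at different rates.

\subsection{Definitions}
Let $\Gamma=\Z^b$, with basis $\gamma_1,\dots,\gamma_b$, and let $\T=\R^b/\Gamma$.

\begin{definition}\label{def:family}
A \emph{real family} over $\T$ consists of a separable real Hilbert space with an orthogonal action of $\Gamma$, and operators $L_y=L_0+A_y$ for $y\in\R^b$ satisfying $\gamma L_y\gamma^{-1}=L_{y+\gamma}$. Here $L_0$ is self-adjoint with compact resolvent and spectrum unbounded in both directions, and $A_y$ is bounded, self-adjoint and smooth in $y$. A \emph{perturbation} of $L$ is a family $L+K$, where $K_y$ is bounded, self-adjoint, smooth in $y$ and equivariant in the same sense.
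\end{definition}

The operators $L(1+L^2)^{-1/2}$ form a norm-continuous family of self-adjoint Fredholm operators on a Hilbert bundle over $\T$. By \cite{AS69} they define a class $\ind L\in KO^1(\T)$, which is additive and unchanged by perturbation. We only consider families without spectral flow around loops in $\T$. The eigenvalues can then be listed with multiplicity as continuous functions $\cdots\le\lambda_n\le\lambda_{n+1}\le\cdots$ on $\T$. Such a labelling is unique up to a shift, and it extends by continuity to all perturbations.

Choose a Morse--Smale pair, consisting of a function $f$ and a metric on $\T$. Suppose that $L_y$ has simple spectrum at each critical point $y$. A \emph{generator} is a pair $a=(y,n)$ with $y$ critical. Its \emph{eigenvalue} is $\lambda_n(y)$, and its \emph{degree} is $n$ plus the Morse index of $y$. A \emph{trajectory} from $a$ to $a'$ is a non-stationary solution $(y(t),[\phi(t)])$ of
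\begin{equation}\label{flow}
\dot y=-\nabla f(y),\qquad \dot\phi=-L_y\phi,\qquad\phi\neq0,
\end{equation}
which converges to the corresponding critical points and eigenlines at the two ends. Here $[\phi]$ is the real line spanned by $\phi$, and solutions are taken up to translation and the action of $\Gamma$. A trajectory is \emph{regular} if the linearized equations are surjective there. Regular trajectories form a manifold of dimension $\deg a-\deg a'-1$. The family is \emph{regular} if all of its trajectories are.

\begin{prop}[Kronheimer--Mrowka]\label{analysis}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $K^n\to0$ smoothly, with $K^n$ zero at the critical points, then trajectories of $L+K^n$ with fixed ends subconverge to a broken trajectory of $L$.
\item Simple spectrum at the critical points can be achieved by an arbitrarily small perturbation. Regularity can then be achieved by an arbitrarily small perturbation vanishing near the critical points.
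\item For a regular family, counting isolated trajectories modulo $2$ defines a differential on the span of the generators. Its homology $\bar H_*(L)$ is unchanged, as a graded vector space, by perturbations and by changes of the Morse--Smale pair.
\end{enumerate}
\end{prop}

These facts are developed in \cite[Section 33.3]{KM} for complex Hilbert spaces. Modulo $2$, the complex structure enters only through the group of scalars and a factor of two in the dimension formula, so the same proofs give the real statements. For Dirac families this is the reducible part of the analysis in \cite{Li}. By (b) and (c), the group $\bar H_*(L)$ is defined for every family without spectral flow.

\begin{lemma}\label{drift}
Along a broken trajectory the eigenvalue increases by at most $\sup\|dL\|$ times the length of the path traced in $\T$. In particular it increases by at most a constant $C(L)$, which stays bounded under smoothly convergent perturbations.
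\end{lemma}

\begin{proof}
The quotient $Q=\langle L\phi,\phi\rangle/|\phi|^2$ satisfies
\[
\dot Q=\frac{\langle\dot L\phi,\phi\rangle-2|L\phi-Q\phi|^2}{|\phi|^2}\le\|\dot L\|,
\]
and broken gradient lines of $f$ have bounded length.
\end{proof}

Say that $L$ is \emph{$w$-regular} if every broken trajectory whose two ends have eigenvalues in $[-w,w]$ consists of regular pieces.

\begin{lemma}\label{stability}
Let $L$ be $w$-regular and let $K^n$ be as in Proposition \ref{analysis}(a). Let $a,a'$ be generators with eigenvalues in $[-w,w]$ and $\deg a-\deg a'\le1$. For large $n$, the trajectories of $L+K^n$ from $a$ to $a'$ are regular and in bijection with those of $L$. In particular there are none if $\deg a\le\deg a'$.
\end{lemma}

\begin{proof}
A limit of such trajectories is a broken trajectory of $L$ with regular pieces, each of which lowers the degree. So it is unbroken and isolated, and $\deg a-\deg a'=1$. The implicit function theorem gives the bijection and the regularity.
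\end{proof}

\subsection{Dependence on the index class}
The first lemma is the real form of a theorem of Melrose and Piazza on spectral sections \cite{MP}.

\begin{lemma}\label{section}
A family $N$ with $\ind N=0$ has a perturbation which is invertible at every point.
\end{lemma}

\begin{proof}
Trivialize the Hilbert bundle by Kuiper's theorem, and put $F=N(1+N^2)^{-1/2}$. By hypothesis, the family of self-adjoint involutions that $F$ defines in the Calkin algebra is homotopic to a constant. By homotopy lifting, there is a continuous family $J$ of self-adjoint involutions of the Hilbert space with $J-F$ compact.

Let $\chi$ be a compactly supported cutoff function equal to $1$ on a large interval, and put $K'=\chi(N)(J-F)\chi(N)$. Then $F+K'$ is uniformly close to $J$, so it is invertible. With $E=(1+N^2)^{1/4}$, the family $K=EK'E$ is bounded and continuous, and $N+K=E(F+K')E$ has no kernel. Approximate $K$ by a smooth family.
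\end{proof}

\begin{lemma}\label{stabilize}
If $N$ is invertible at every point, then $\bar H_*(L\oplus N)\cong\bar H_*(L)$.
\end{lemma}

\begin{proof}
We may assume that $L$ is regular. For $R\ge0$, the family $N+R\sign N$ is a perturbation of $N$ with no spectrum in $[-R,R]$. Label the eigenvalues of its sum with $L$ so that, for large $R$, those coming from $L$ and lying in $[-R,R]$ keep their labels. This does not depend on $R$.

Fix $d$. Choose $w$ so that the generators of $L$ in degrees $d-1,d,d+1$ have eigenvalues in $[-w,w]$, and put $w'=w+C(L)+1$. Let $M$ be a small perturbation of $N+R\sign N$ such that $L\oplus M$ has simple spectrum at the critical points. For large $R$, the families $L$ and $L\oplus M$ have the same generators in these three degrees.

Along gradient lines we have $\|\dot M\|\le C'R$, with $C'$ independent of $R\geq1$. If a weight function $\omega(t)$ satisfies $|\omega|,|\dot\omega|\le w'$, then integration by parts gives
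\[
\|(\pm\partial_t+M-\omega)\phi\|_{L^2}^2\ge\big((R-1-w')^2-C'R-w'\big)\|\phi\|_{L^2}^2 .
\]
Take $R$ so large that all the operators $\partial_t+M-\omega$ are invertible. Then no trajectory of $M$ goes from a negative eigenvalue to a positive one, since it would decay at both ends.

Consider a broken trajectory of $L\oplus M$ whose ends have eigenvalues in $[-w,w]$. In each piece, a non-zero component of $\phi$ starts at an eigenvalue no higher than $\phi$ does, and ends at one no lower. So a piece with non-zero $L$-component obeys the bound of Lemma \ref{drift} for $L$. A piece with non-zero $M$-component which starts below $w'$ must end below $-w'$. After the first piece of the second kind, the eigenvalue would therefore stay below $-w'+C(L)<-w$. Hence there is no such piece.

Thus every piece is a trajectory of $L$. It is regular for $L\oplus M$, because the linearization only acquires a summand $\partial_t+M-\omega$. So $L\oplus M$ is $w$-regular, and Proposition \ref{analysis}(b) and Lemma \ref{stability} give $\bar H_d(L\oplus M)\cong\bar H_d(L)$.
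\end{proof}

\begin{prop}\label{invariance}
If $\ind L=\ind L'$, then $\bar H_*(L)\cong\bar H_*(L')$ up to a shift of degrees.
\end{prop}

\begin{proof}
The family $(-L')\oplus L'$ has the invertible perturbation $\left(\begin{smallmatrix}-L'&1\\1&L'\end{smallmatrix}\right)$. In particular $\ind(-L')=-\ind L'$, so $L\oplus(-L')$ has an invertible perturbation by Lemma \ref{section}. By Lemma \ref{stabilize}, both groups are isomorphic to $\bar H_*(L\oplus(-L')\oplus L')$.
\end{proof}

\bigskip

\section{A chain model for diagonal families}\label{sec:model}

In this section we express the coupled Morse homology of a diagonal family as the homology of an explicit Koszul complex. The comparison passes through a complex of singular chains on a semi-infinite sphere.

\subsection{Diagonal families}
Let $A$ be a finite set with a distinguished element $0$. For each $\alpha\in A$ choose homomorphisms $\theta_\alpha:\Gamma\to\Z$ and $\ell_\alpha:\Gamma\to\F$, subject to
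\begin{equation}\label{balanced}
\theta_0=0,\qquad\ell_0=0,\qquad\sum_\alpha\theta_\alpha=0 .
\end{equation}
Extend $\theta_\alpha$ linearly to $\R^b$, and write $\theta_{\alpha i}=\theta_\alpha(\gamma_i)$ and $\ell_{\alpha i}=\ell_\alpha(\gamma_i)$. Choose also distinct numbers $o_\alpha\in(0,\frac12)$. We call the elements $m=(\alpha,n)$ of $A\times\Z$ \emph{modes}. The associated \emph{diagonal family} acts on the Hilbert space with orthonormal basis $\{e_m\}$ by
\[
L_ye_m=\lambda_m(y)e_m,\qquad\lambda_{\alpha,n}(y)=n+\theta_\alpha(y)+o_\alpha,\qquad\gamma e_{\alpha,n}=(-1)^{\ell_\alpha(\gamma)}e_{\alpha,n-\theta_\alpha(\gamma)} .
\]
It has no spectral flow, by \eqref{balanced}. We use the standard metric and $f=-\sum\cos2\pi y_i$. The critical points lift to $(\frac12\Z)^b$, where the spectrum is simple.

For a complex $\cC$ of $\F[\Gamma]$-modules, let $\cK(\cC)$ be its Koszul complex on the operators $1+\gamma_i$. This computes the hyperhomology of $\Gamma$ with coefficients in $\cC$. Consider the complex
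\begin{equation}\label{cells}
\mathcal E=\F[\upsilon_\alpha^{\pm1},s_\alpha:\alpha\in A]\Big/\Big(s_\alpha^2-1,\ \prod_\alpha s_\alpha-1\Big),\qquad\partial=\sum_\alpha(1+s_\alpha)\upsilon_\alpha ,
\end{equation}
where $\deg\upsilon_\alpha=-1$ and $\deg s_\alpha=0$. Let $\gamma_i$ act on it as multiplication by the degree zero element
\[
g_i=\prod_\alpha s_\alpha^{\ell_{\alpha i}}\upsilon_\alpha^{\theta_{\alpha i}}.
\]

\begin{theorem}\label{model}
For the diagonal family above, $\bar H_*(L)\cong H_*(\cK(\mathcal E))$ up to a shift of degrees.
\end{theorem}

\subsection{Semi-infinite chains}
Let $P_0$ be the set of modes with $n<0$. For a set $P$ of modes which differs from $P_0$ by finitely many elements, put
\[
[P]=|P\setminus P_0|-|P_0\setminus P|.
\]
By \eqref{balanced} we have $[\gamma P]=[P]$. We label the eigenvalue $\lambda_m(y)$ at a critical point by $[P]$, where $P$ is the set of modes with smaller eigenvalue at $y$.

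Let $S$ be a finite set of modes disjoint from $P$, and let $\Sigma^S=\R^S\cup\{\infty\}$. For a space $B$ define
\[
\cC(B,S,P)=C_*\big(B\times\Sigma^S,\,B\times\{0,\infty\}\big)_{\pm1}.
\]
These are the coinvariants, under $\phi\mapsto-\phi$, of the normalized singular chains with coefficients in $\F$. We place a $k$-simplex in degree $k-1+[P]$.

An open set $U\subset B\times\mathbb P(\R^S)$ determines a subcomplex, spanned by the simplices in the union of $B\times\{0,\infty\}$ and the preimage of $U$. Before passing to coinvariants, the relative chains are free over $\F[\pm1]$. Radial retraction and excision therefore identify the homology of this subcomplex with $H_{*-[P]}(U)$, naturally in $U$.

There are two ways to add a mode $m$ to $S$. If $m\notin P$, we use the inclusion $\Sigma^S\subset\Sigma^{S\cup m}$. If $m\in P$, we remove it from $P$ and take the shuffle product with the cycle
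\[
\zeta_m=[0,+\infty]+[0,-\infty]
\]
in $\Sigma^{\{m\}}$. Here the two half-lines have fixed parametrizations, exchanged by the change of sign. The second map is well defined: the product of $\zeta_m$ with a simplex in $B\times\{0\}$ is the sum of a chain and its image under $-1$, which is zero in the coinvariants. Both maps preserve degrees.

Modulo $2$ the shuffle product is strictly associative and commutative, so the result of adding several modes does not depend on their order. Since $\zeta_m$ is invariant under a change of sign, the maps also commute with signed permutations of the modes. Taking $B$ to be a point, we obtain a complex of $\F[\Gamma]$-modules
\[
\cC_{\mathrm{pt}}=\operatorname*{colim}_{(S,P)}\cC(\mathrm{pt},S,P).
\]

\begin{lemma}\label{cellular}
Up to a shift of degrees, there is a $\Gamma$-equivariant quasi-isomorphism $\mathcal E\to\cC_{\mathrm{pt}}$.
\end{lemma}

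\begin{proof}
The pairs $S=A\times[-r,r]$, $P=P_0\setminus S$ are cofinal. For such a pair, $\Sigma^S$ is the smash product over $\alpha$ of the spheres $\Sigma^{\{\alpha\}\times[-r,r]}$. Give the $\alpha$th sphere the cells $0$ and $\infty$, and for each $n\in[-r,r]$ the two cells on which the last non-zero coordinate is the $n$th and has a prescribed sign.

Represent such a cell by the shuffle product of a half-line with the cycles $\zeta_{\alpha,n'}$ for $-r\le n'<n$. Represent product cells by shuffle products of these chains. This embeds the relative cellular complex in the relative singular complex. It is a quasi-isomorphism of bounded below complexes of free $\F[\pm1]$-modules, so it remains one on coinvariants.

On passing from $r$ to $r+1$, the two cells with index $n$ go to the two cells with index $n$, and the cell $0$ goes to the sum of the two cells with index $-r-1$. So the colimit has a basis given by an integer and a sign for each $\alpha$, modulo a simultaneous change of all signs. Let $\upsilon_\alpha$ lower the $\alpha$th integer and let $s_\alpha$ change the $\alpha$th sign. The boundary of a cell with index $n$ is the sum of the two cells with index $n-1$, which gives \eqref{cells}. By the definition of the action on modes, $\gamma_i$ acts as $g_i$.
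\end{proof}

\subsection{Comparison with the Morse complex}
It remains to identify $\bar H_d(L)$ with $H_d(\cK(\cC_{\mathrm{pt}}))$. We do this for one degree at a time, which allows us to use perturbations involving only finitely many modes at each point.

\begin{proof}[Proof of Theorem \ref{model}]
Fix $d$ and put $d_0=d-b-2$. Choose $w_0$ so that generators with eigenvalue above $w_0$ have degree greater than $d+1$, and those with eigenvalue below $-w_0$ have degree less than $d_0$.

\smallskip
\emph{Step 1: choice of perturbation.} Call a perturbation \emph{elementary} if it is the sum of the $\Gamma$-translates of a bump function times a symmetric matrix with finitely many non-zero entries. We require the bump function to be supported outside a fixed small neighborhood of the critical points.

There is a regular family $L+K$, where $K$ is a smoothly convergent series of elementary perturbations. This is the usual Sard--Smale argument. Trajectories with $y(t)$ constant are automatically regular. Along any other trajectory, $y(t)$ is an embedded path in $\T$ which leaves the neighborhood. There both $\phi(t)$ and a given non-zero element $\psi(t)$ of the cokernel are non-zero, by unique continuation. Hence some finite symmetric matrix $E$ has $\langle E\phi(t),\psi(t)\rangle\ne0$, as the argument requires.

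Let $L'=L+K'$, where $K'$ is a sufficiently long partial sum of the series. Take $C$ to bound the constants of Lemma \ref{drift} for all partial sums, and apply Lemma \ref{stability} to $L+K$ with $w=w_0+C$. This gives the following property.
\begin{enumerate}[label=($\dagger$)]
\item Suppose a broken trajectory of $L'$ starts in degree at most $d+1$ and ends in degree at least $d_0$. Then each of its pieces lowers the degree. In this range, the trajectories which lower the degree by one are regular and correspond to those of $L+K$.
\end{enumerate}
Choose $M\ge w_0$ so that $K'_y$ only involves modes with $|\lambda_m(y)|\le M$.

\smallskip
\emph{Step 2: finite-dimensional flows.} Let $B\subset\R^b$ be a product of intervals $(n-\frac14,n'+\frac14)$ with integers $n\le n'$. It is preserved by the downward flow of $f$. Let $S$ be a finite set containing every mode for which $|\lambda_m|\le M$ somewhere on $B$. Every other mode has either $\lambda_m<-M$ throughout $B$ or $\lambda_m>M$ throughout $B$. Let $P$ be the set of those of the first kind.

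The complexes $\cC(B,S,P)$ form a direct system as $B$ and $S$ grow. Its colimit $\cC$ is a complex of $\F[\Gamma]$-modules. Since each $B$ is contractible, forgetting $B$ is an equivariant quasi-isomorphism $\cC\to\cC_{\mathrm{pt}}$.

Over $B$, the modes outside $S$ decouple from the equations \eqref{flow} for $L'$. So these equations define a forward flow on $X=B\times\mathbb P(\R^S)$. A trajectory which starts over $B$, and whose ends have eigenvalues in $[-M,M]$, lies in $X$: a component in a decoupled mode would dominate at one end. The decoupled modes add invertible summands to the linearization, so regularity means transversality in $X$.

Let $a$ be a rest point in $X$ over the critical point $y$, with eigenvalue $\lambda$. The equations are diagonal near $y$. So over the stable manifold of $y$, the vectors whose limiting eigenvalue is at least $\lambda$ form a smooth subbundle. The stable manifold $W(a)$ is the difference of two consecutive projectivized subbundles of this kind. It is a contractible submanifold of codimension $\deg a-[P]$, and these submanifolds partition $X$.

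If $a\ne a'$ and $W(a)$ meets the closure of $W(a')$, then there is a broken trajectory from $a$ to $a'$. Ordering the rest points by the value of $f$, and then by eigenvalue, we obtain a filtration of $X$ by open sets whose successive differences are the $W(a)$.

\smallskip
\emph{Step 3: the filtration by degree.} For $d_0\le j\le d+1$, let $U^j$ be the union of the $W(a)$ with $\deg a\le j$. By ($\dagger$), the set $U^j$ is open, and each $W(a)$ with $\deg a=j$ is closed in it. After shifting degrees by $[P]$, the Thom isomorphism gives the following.
\begin{itemize}
\item $H_*(U^{d_0})$ vanishes above degree $d_0$, and $H_*(X,U^{d+1})$ vanishes below degree $d+2$.
\item For $d_0<j\le d+1$, the group $H_*(U^j,U^{j-1})$ is concentrated in degree $j$. It has a basis of small unstable discs of the rest points of degree $j$.
\end{itemize}
The coordinates of a class in this basis are its intersection numbers with the stable manifolds. So by ($\dagger$), the connecting maps count trajectories modulo $2$.

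The corresponding subcomplexes are preserved by the maps of the direct system. This is clear when we enlarge $B$ or add a mode outside $P$. When we add $m\in P$, a point with non-zero $m$th coordinate flows to an eigenvalue below $-M$, so it lies in $U^{d_0}$. The bases are preserved too. For $m\in P$, the stable manifolds of the rest points of degree greater than $d_0$ lie in the hyperplane where the $m$th coordinate vanishes, and the product with $\zeta_m$ meets this hyperplane transversely in the original chain.

In the colimit we obtain $\Gamma$-invariant subcomplexes $\cC^{d_0}\subset\dots\subset\cC^{d+1}\subset\cC$. The homology of $\cC^j/\cC^{j-1}$ is concentrated in degree $j$, and has as a basis the lifts to $\R^b$ of the generators of degree $j$. It is therefore a free $\F[\Gamma]$-module. Hence $H_*(\cK(\cC^j/\cC^{j-1}))$ is the $j$th coupled Morse chain group, and the connecting maps are the differential of $L+K$.

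Finally, $\cK(\cC^{d_0})$ has no homology above degree $d_0+b=d-2$, and $\cK(\cC/\cC^{d+1})$ has none below degree $d+2$. As for cellular homology, it follows that $H_d(\cK(\cC))\cong\bar H_d(L)$. Lemma \ref{cellular} completes the proof.
\end{proof}

\bigskip

\section{Reduction to the exterior algebra}\label{sec:algebra}

We now eliminate the variables $\upsilon_\alpha$ and $s_\alpha$ from the complex of Theorem \ref{model}. This leads to the proof of Theorem \ref{families}, and to estimates for the size of the homology.

\subsection{Stationary phase in characteristic two}
We identify a homomorphism $\chi:\Gamma\to\F$ with the linear form $\sum\chi(\gamma_i)x_i\in\Lambda$. Given a diagonal family, let $\mathcal X$ be the list, with multiplicities, of the forms $\ell_\alpha$ and $\ell_\alpha+\theta_\alpha$ for $\alpha\neq0$, where $\theta_\alpha$ is reduced modulo $2$. Put
\[
w=\prod_{\chi\in\mathcal X}(1+\chi),\qquad w_i=\prod_{\chi\in\mathcal X,\ \chi(\gamma_i)=1}(1+\chi),\qquad\Omega_{\mathcal X}=1+w+\sum_ix_i(1+w_i).
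\]

\begin{prop}\label{phase}
For every $d$ we have $H_d(\cK(\mathcal E))\cong H(\Lambda,\Omega_{\mathcal X})$.
\end{prop}

\begin{proof}
Up to a shift, $\cK(\mathcal E)$ is the ring $\mathcal E\otimes\Lambda$ with $\deg x_i=-1$, and its differential is multiplication by $\partial+\sum x_i(1+g_i)$. The element $\upsilon_0$ is a unit of degree $-1$. So setting $\upsilon_0=1$ identifies each graded piece with
\[
\cR=\Lambda[\upsilon_\alpha^{\pm1},s_\alpha:\alpha\ne0]/(s_\alpha^2-1).
\]
From now on $\alpha$ ranges over $A\setminus\{0\}$, and $s_0=\prod s_\alpha$. We must compute the homology of multiplication by
\begin{equation}\label{potential}
\cD=\sum_\alpha(1+s_\alpha)\upsilon_\alpha+(1+s_0)+\sum_ix_i(1+g_i)\in\cR .
\end{equation}
Put $\epsilon_\alpha=1+s_\alpha$ and $v_\alpha=1+\upsilon_\alpha$. Let $\fn$ be the ideal generated by the $\epsilon_\alpha$ and the $x_i$. It is nilpotent, and each of its elements has square zero.

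\smallskip
\emph{A normal form.} We claim that some $\Lambda$-algebra automorphism of $\cR$ takes $\cD$ to
\begin{equation}\label{normal}
\sum_\alpha v_\alpha\epsilon_\alpha+\Omega,\qquad\Omega\in\Lambda .
\end{equation}
The element $1+\prod\upsilon_\alpha^{\theta_{\alpha i}}$ lies in the ideal generated by the $v_\alpha$. So modulo $\fn^2$ we have $\cD\equiv\sum_\alpha v_\alpha(\epsilon_\alpha+\sum_ih_{\alpha i}x_i)$, for some Laurent polynomials $h_{\alpha i}$ in the variables $\upsilon$. A substitution in the $\epsilon_\alpha$ gives \eqref{normal} modulo $\fn^2$.

Suppose that \eqref{normal} holds up to an error in $\fn^k$, where $k\ge2$. Write this error as
\[
r_0+\sum_\alpha v_\alpha a_\alpha+\sum_\alpha\epsilon_\alpha a'_\alpha,\qquad r_0\in\Lambda,\quad a_\alpha\in\fn^k,\quad a'_\alpha\in\fn^{k-1}.
\]
The substitution $\epsilon_\alpha\mapsto\epsilon_\alpha+a_\alpha$, $\upsilon_\alpha\mapsto\upsilon_\alpha+a'_\alpha$ is well defined, since $(\epsilon_\alpha+a_\alpha)^2=0$ and $\upsilon_\alpha+a'_\alpha$ is a unit. It induces the identity on $\cR/\fn$ and on $\fn/\fn^2$, so it is an automorphism. Applying its inverse and absorbing $r_0$ into $\Omega$ leaves an error in $\fn^{2k-1}\subset\fn^{k+1}$. The claim follows by induction.

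The Koszul complex of the regular sequence $(v_\alpha)$ in $\F[\upsilon_\alpha^{\pm1}]$ has one-dimensional homology. By the K\"unneth formula, $H(\cR,\cD)\cong H(\Lambda,\Omega)$.

\smallskip
\emph{The critical value.} Let $J\subset\cR$ be the ideal generated by the elements $\delta\cD$, where $\delta$ runs over the $\Lambda$-linear derivations of $\cR$. These derivations are generated by the $\partial/\partial\upsilon_\alpha$ and $\partial/\partial\epsilon_\alpha$; the latter are well defined because the characteristic is two. In the coordinates of \eqref{normal} we have $J=(v_\alpha,\epsilon_\alpha)$. Hence $\Lambda\to\cR/J$ is an isomorphism, and $\Omega$ is the image of $\cD$.

We compute this image in the original coordinates. In $\cR/J\cong\Lambda$ every unit is its own inverse. Put $\xi_i=s_0g_ix_i$. These are unit multiples of the $x_i$, so $x_i\mapsto\xi_i$ is an automorphism of $\Lambda$. Apply $\upsilon_\alpha\partial/\partial\upsilon_\alpha$ and $s_\alpha\partial/\partial s_\alpha$ to \eqref{potential} and multiply by $s_0$. This gives the relations
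\begin{equation}\label{critical}
s_0(1+s_\alpha)\upsilon_\alpha=\theta_\alpha(\xi),\qquad s_0s_\alpha\upsilon_\alpha=1+\ell_\alpha(\xi),
\end{equation}
where $\theta_\alpha(\xi)=\sum\theta_{\alpha i}\xi_i$ and $\ell_\alpha(\xi)=\sum\ell_{\alpha i}\xi_i$. Consequently
\[
s_0\upsilon_\alpha=1+\ell_\alpha(\xi)+\theta_\alpha(\xi),\qquad s_\alpha=\big(1+\ell_\alpha(\xi)\big)\big(1+\ell_\alpha(\xi)+\theta_\alpha(\xi)\big).
\]
Taking the product over $\alpha$ gives $s_0=w(\xi)$. Since $\sum_\alpha\theta_{\alpha i}=0$, we also have
\[
g_i=\prod_\alpha s_\alpha^{\ell_{\alpha i}}(s_0\upsilon_\alpha)^{\theta_{\alpha i}}=\prod_\alpha\big(1+\ell_\alpha(\xi)\big)^{\ell_{\alpha i}}\big(1+\ell_\alpha(\xi)+\theta_\alpha(\xi)\big)^{\ell_{\alpha i}+\theta_{\alpha i}}=w_i(\xi).
\]
By \eqref{critical} and \eqref{balanced}, the first sum in \eqref{potential} vanishes in $\cR/J$. Therefore
\[
s_0\Omega=1+s_0+\sum_i\xi_i(1+g_i)=\Omega_{\mathcal X}(\xi).
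\]
Multiplying by a unit or applying an automorphism does not change the homology, so $H(\Lambda,\Omega)\cong H(\Lambda,\Omega_{\mathcal X})$.
\end{proof}

\subsection{The formula for a prescribed index}
We now choose the diagonal family.

\begin{proof}[Proof of Theorem \ref{families}]
Let $y_i$ denote the coordinate homomorphisms of $\Gamma$, and also their reductions modulo $2$. A summand of a diagonal family with $(\theta_\alpha,\ell_\alpha)=(\pm y_i,\ell)$ is a family with spectral flow $\pm1$ on the $i$th circle, tensored with the flat real line bundle $E_\ell$ of holonomy $(-1)^\ell$. Its index is $\pm z_i[E_\ell]$. The M\"obius bundle gives $[E_{y_j}]=1+\eta z_j$. Hence $\eta z_iz_j$ is the index of the two summands
\[
(y_i,y_j),\quad(-y_i,0),
\]
and $\eta^2z_iz_jz_k$ is the index of the four summands
\[
(y_i,y_j+y_k),\quad(-y_i,y_j),\quad(-y_i,y_k),\quad(y_i,0).
\]
Form a diagonal family from the summand $0$ and one such block for each non-zero coefficient in \eqref{class}. It satisfies \eqref{balanced} and has the same index as $L$. By Proposition \ref{invariance}, Theorem \ref{model} and Proposition \ref{phase}, it suffices to show that $\Omega_{\mathcal X}=\Omega_{q,c}$.

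A block for $\{i,j\}$ contributes to $\mathcal X$ each form in the span of $x_i,x_j$ exactly once. Its factor in $w$ is
\[
(1+x_i)(1+x_j)(1+x_i+x_j)=1+x_ix_j .
\]
Its factor in $w_i$ is congruent to $1+x_j$ modulo $x_i$, and symmetrically for $w_j$.

A block for $\{i,j,k\}$ contributes each form in the span of $x_i,x_j,x_k$ exactly once. With $\chi$ running over the span of $x_j,x_k$, its factor in $w$ is
\[
\prod_\chi(1+\chi)(1+\chi+x_i)=\prod_\chi\big(1+x_i(1+\chi)\big)=1+x_i\sum_\chi(1+\chi)=1 .
\]
Its factor in $w_i$ is congruent to $\prod_\chi(1+\chi)=1+x_jx_k$ modulo $x_i$, and symmetrically for $w_j$ and $w_k$. Since $\Omega_{\mathcal X}$ depends on $w_i$ only modulo $x_i$, we obtain \eqref{Omega}.
\end{proof}

\subsection{Bounds for the homology}
The estimates only use the quadratic part of the differential.

\begin{lemma}\label{estimate}
Let $\Omega\in\Lambda$ have no constant or linear term, and let its quadratic part have rank $2m$. Then
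\[
2^{\lceil b/2\rceil}\le\dim H(\Lambda,\Omega)\le2^{\,b-m},
\]
with equality on the right if $b-2m\le2$.
\end{lemma}

\begin{proof}
We prove the statements about the upper bound over any field of characteristic two. In suitable linear coordinates the quadratic part is $\Omega_2=x_1x_2+\dots+x_{2m-1}x_{2m}$. Multiplication by $x_1x_2$ on the exterior algebra on $x_1,x_2$ has homology spanned by $x_1$ and $x_2$. By the K\"unneth formula, $H(\Lambda,\Omega_2)$ has dimension $2^{b-m}$ and lies in degrees $m,\dots,b-m$. It is a page of the spectral sequence of the filtration by degree, and the later differentials raise the degree by at least three. This gives the upper bound, with equality when $b-2m\le2$.

For the lower bound, let $k=\lfloor b/2\rfloor$ and consider
\[
\Omega_t=\Omega+t(x_1x_2+\dots+x_{2k-1}x_{2k})
\]
over the field $\F(t)$. The Pfaffian of its quadratic part in the first $2k$ variables is monic in $t$, so the quadratic part has rank $2k$. By the first paragraph, the homology of $\Omega_t$ has dimension $2^{b-k}=2^{\lceil b/2\rceil}$. Setting $t=0$ cannot increase the rank of the differential, so it cannot decrease the dimension of the homology.
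\end{proof}

\bigskip

\section{The index of the real Dirac family}\label{sec:index}

In this section we show that the real Dirac operators have index \eqref{class}, with the coefficients defined in the introduction.

\subsection{The push-forward in $KR$-theory}
Suppose that $c_1(\fs)$ is torsion. Fix an invariant metric and a real spin$^c$ connection with flat determinant, and let $D_0$ be its Dirac operator. Every real map is homotopic through real maps to a harmonic one, so we may take $u_1,\dots,u_b$ harmonic. Let $\gamma_i$ act on the $\tau$-invariant $L^2$ spinors as multiplication by $u_i$. Then
\[
D_y=D_0-\sum_iy_i\,\rho(u_i^{-1}du_i)
\]
is a real family over $\T$.

We use Atiyah's $KR$-theory \cite{At}. For a compact space $X$ with trivial involution, the real spin$^c$ structure defines a push-forward
\[
\int_Y:KR^n(Y\times X)\to KO^{n+1}(X).
\]
It is natural in $X$, linear over $KO^*(X)$, and invariant under real spin$^c$ bordism. On classes with compact support in an invariant open subset of $Y$, it depends only on the structure there. If that subset consists of two pieces exchanged by $\iota$, it is the realification of the complex push-forward on one piece. The index theorem for real families \cite{AS71}, in its self-adjoint form (cf.\ \cite{APS}), says that the real Dirac operators twisted by a Real bundle $E$ over $Y\times X$ have index $\int_Y[E]$.

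A real map $u$ is the clutching function of a Real line bundle on $Y\times S^1$. Its class is $1+[u]z$, where $z$ generates $KO^1(S^1)$ and $[u]\in KR^{-1}(Y)$. Identify $U(1)$, based at $1$, with the compactified sign representation $S^\sigma$. Then $[u]=u^*\beta$ for a class $\beta\in\widetilde{KR}{}^{-1}(S^\sigma)$, whose underlying complex class is a generator. At the fixed point $-1$ the line bundle is the M\"obius bundle, so $\beta$ restricts there to $\eta$. The diagonal $S^\sigma\to S^\sigma\wedge S^\sigma$ is equivariantly homotopic to the inclusion of $S^\sigma\wedge S^0$. Therefore
\begin{equation}\label{relations}
[1]=0,\qquad[-1]=\eta,\qquad[u]^2=\eta[u].
\end{equation}
The family $D$ is twisted by a line bundle of class $\prod_i(1+[u_i]z_i)$, and so
\begin{equation}\label{expansion}
\ind D=\sum_k\ \sum_{i_1<\dots<i_k}\pm\Big(\int_Y[u_{i_1}]\cdots[u_{i_k}]\Big)z_{i_1}\cdots z_{i_k}.
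\end{equation}

\begin{lemma}\label{vanishing}
Only the terms with $k=2$ and $k=3$ in \eqref{expansion} can be non-zero.
\end{lemma}

\begin{proof}
The coefficient for $k=0$ lies in $KO^1(\mathrm{pt})=0$. A coefficient for $k=1$ is a spectral flow. It equals the spectral flow of the complexified family, which is $\pm\frac12\langle u_i\cup c_1(\fs),[Y]\rangle=0$.

For $k\ge4$, the product is the pull-back of $\beta^{\wedge k}$ under an equivariant map $Y\to S^{k\sigma}$. By equivariant cellular approximation, this map can be deformed into the $3$-skeleton $S^{3\sigma}$. There $\beta^{\wedge k}$ restricts to $\eta^{k-3}\beta^{\wedge3}$. So the coefficient lies in $\eta^{k-3}KO^{-2}(\mathrm{pt})$, which is zero because $\eta^3=0$.
\end{proof}

\begin{example}\label{torus}
Let $Y=\R^3/\Z^3$ with $\iota(t_1,t_2,t_3)=(-t_1,-t_2,t_3)$. Then $b=2$, and we take $u_k=e^{2\pi it_k}$. On the trivial spinor bundle, with quaternionic structure $j$, the constant map $\tau=\rho(e_3)j$ covering $\iota$ defines a real spin$^c$ structure $\fs_0$.

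On the Fourier mode $n\in\Z^3$, the operator $D_y$ acts by $2\pi i\rho(n-y)$, where $y=(y_1,y_2,0)$. So it is invertible on $\T$ except at $y=0$. Near that point it is the sum of an invertible family and the family $-2\pi i\rho(y)$ on the plane of constant real spinors. Over a small circle around $0$, the negative eigenlines of the latter form a M\"obius bundle. Thus $\ind D$ is the non-zero class on the top cell of $\T$, and $\int_Y[u_1][u_2]=\eta$.

Let $\fs_1$ be the twist of $\fs_0$ by the flat real line bundle with holonomy $-1$ in the third direction. Now $n_3\in\frac12+\Z$, every $D_y$ is invertible, and $\int_Y[u_1][u_2]=0$. By Theorem \ref{families}, the two families have homology of dimension $2$ and $4$ in each degree, respectively.
\end{example}

\subsection{The real triple product as an index}
The two structures of the example serve as local models near a fixed circle.

\begin{prop}\label{muindex}
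For any real maps $u_1,u_2,u_3$ we have $\int_Y[u_1][u_2][u_3]=\mu(u_1,u_2,u_3)\,\eta^2$. Consequently $\ind D$ is given by \eqref{class}.
\end{prop}

\begin{proof}
Non-injective maps have codimension two in $\mathrm{Hom}(\R^2,\R^3)$. So after a generic real homotopy, the normal derivative of $u$ is injective along each fixed circle in $Z$, and these circles are then isolated in $Z$. Away from the fixed link, ordinary transversality applies. This justifies the description of $Z$ in the introduction.

The class $\beta$ can be supported arbitrarily close to $-1$, so the integral is a sum of contributions from the components of $Z/\iota$. A free orbit contributes the realification of a generator of $K^{-2}(\mathrm{pt})$, which is $\eta^2$.

Let $K\subset Z$ be a fixed circle. The space of injections $\R^2\to\R^3$ has fundamental group $\Z/2$, generated by a full rotation of $\R^2$. So the framings required in the definition of $\mu$ exist. Use one to identify a neighborhood of $K$ with $\R^2\times S^1$, where $\iota$ acts by $-1$ on $\R^2$. In coordinates centered at $(-1,-1,-1)$, we can deform $u$ to the map $(t_1,t_2,t_3)\mapsto(t_1,t_2,0)$ through equivariant maps vanishing exactly on $K$.

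The contribution of $K$ therefore depends only on the real spin$^c$ structure on $\R^2\times S^1$. There are two of these, differing by the M\"obius bundle on $S^1$, and they are distinguished by whether $K$ is periodic. Both occur in Example \ref{torus} for the triple $(u_1,u_2,-1)$, where $Z$ is the single circle $t_1=t_2=\frac12$. For $\fs_0$ this circle is periodic, and by \eqref{relations} the integral is $\eta^2$. For $\fs_1$ it is not periodic, and the integral is zero. This proves the formula.

Multiplication by $\eta$ is an isomorphism $KO^{-1}(\mathrm{pt})\to KO^{-2}(\mathrm{pt})$. So taking the third map to be $-1$ gives $\int_Y[u_i][u_j]=q_{ij}\eta$. The last claim now follows from \eqref{expansion} and Lemma \ref{vanishing}.
\end{proof}

\bigskip

\section{Applications to real monopole Floer homology}\label{sec:applications}

We begin by relating $\HMRb_*$ to the coupled Morse homology of $D$, following the argument of \cite[Section 35.1]{KM} for the ordinary theory. After that we prove the remaining theorems of the introduction.

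\begin{prop}\label{reduction}
If $c_1(\fs)$ is torsion, then $\HMRb_*(Y,\iota,\fs)\cong\bar H_*(D)$ as relatively graded vector spaces.
\end{prop}

\begin{proof}
Taking the harmonic part of a real connection defines a gauge-invariant map $p$ from the real configuration space to $\T$. Perturb the Chern--Simons--Dirac functional by $f\circ p$, where $f$ is Morse--Smale for the $L^2$ metric. On the reducible locus, the harmonic part of the connection then follows the downward gradient flow of $f$. The coexact part follows a linear flow with no zero eigenvalue, so it vanishes at the reducible critical points and along the trajectories between them.

As in \cite[Section 35.1]{KM}, non-degeneracy and regularity are achieved by a further small perturbation which vanishes on the reducible locus, here taken from the real perturbations of \cite{Li}. Its only effect on the reducible equations in the blow-up is to add to $D_y$ its Hessian in the spinor directions. This is a perturbation in the sense of Definition \ref{def:family}. The complex defining $\HMRb_*$ is then the coupled Morse complex of the perturbed family, with the same relative grading.
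\end{proof}

\subsection{Proof of the main theorem}
All the ingredients are now in place.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduction}, the Floer group is $\bar H_*(D)$. By Proposition \ref{muindex}, the index of $D$ is \eqref{class}. Theorem \ref{families} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
The bounds, and the equality for $b-2m\le2$, follow from Theorem \ref{main} and Lemma \ref{estimate}. We have $h=2^b$ exactly when $\Omega_{q,c}=0$. The quadratic part of $\Omega_{q,c}$ vanishes only if $q=0$, and in that case its cubic part is $\sum_{i<j<k}c_{ijk}x_ix_jx_k$. So $\Omega_{q,c}=0$ if and only if $q=0$ and $c=0$.
\end{proof}

\begin{remark}\label{module}
The operator $\upsilon$ is the cap product with a class which restricts to the generator of $H^1(\mathbb{RP}^\infty;\F)$ on each fiber over $\T$. It preserves the finite filtration by the values of $f$, and on the associated graded complex it sends $(y,n)$ to $(y,n-1)$. It is therefore invertible on $\HMRb_*$. So Theorem \ref{main} determines the graded $\F[\upsilon,\upsilon^{-1}]$-module as well.
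\end{remark}

\subsection{Realization of the invariants}
If a spin structure on $Y$ is preserved by $\iota$, then $\iota$ has a lift of order four to the spinor bundle. Composing this lift with the quaternionic structure gives a real spin$^c$ structure with $c_1=0$. The two choices of lift give isomorphic structures. The same construction applies to a four-manifold with an involution fixing a surface. The structure $\fs_0$ of Example \ref{torus} is of this kind.

\begin{proof}[Proof of Theorem \ref{realize}]
We first construct a manifold with an invariant spin structure and real maps $u_1,\dots,u_b$ having the prescribed values of $\mu$. For the moment we do not ask that the maps represent a basis.

Let $v_1,v_2$ be the two real maps on $(T^3,\fs_0)$ from Example \ref{torus}. Take $u_i=v_1$, $u_j=v_2$, and all other maps equal to $1$. Then the only non-zero invariant is $q_{ij}$. Next take $u_i=v_1$, $u_j=u_k=v_2$, and all other maps equal to $1$. By \eqref{relations} and Proposition \ref{muindex}, the non-zero invariants are then $q_{ij}$, $q_{ik}$ and $c_{ijk}$. Sums of these two patterns give every collection $(q,c)$.

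Add $b$ copies of $S^1\times S^2$, with $\iota$ a reflection on each factor. On the $i$th copy let $u_i$ be the projection to $S^1$, and let the other maps be $1$. These copies contribute nothing to $q$ or $c$. Form the equivariant connected sum of all the pieces, at fixed points where all the maps equal $1$. By bordism invariance, the result $Y$ has the prescribed invariants. Moreover $u_*:H_1(Y;\Z)\to\Z^b$ is onto.

Suppose that $u_*$ has a kernel on $H_1(Y;\mathbb Q)^-$, and choose an integral anti-invariant class $a$ of infinite order in this kernel. Represent $a$ by a loop based on the fixed link, and perturb it to a generic arc with two nearby endpoints on the link. The union of this arc and its image is a strongly invertible knot $K$ in the class $a-\iota_*a=2a$.

Attach a $2$-handle $D^2\times D^2$ along $K$, with the involution given by complex conjugation on both factors. Every framing is compatible with the involution, and we choose one for which the spin structure extends. The extension is unique, so it is invariant. Each $u_i$ has degree zero on $K$, so it extends to a real map on the handle. By bordism invariance, the manifold $Y'$ obtained by surgery has the same invariants as $Y$.

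Since $[K]$ has infinite order, $H_1(Y';\mathbb Q)=H_1(Y;\mathbb Q)/[K]$. The map $u_*$ is still onto $\Z^b$, because $H_1(Y';\Z)$ surjects onto the first homology of the trace. After finitely many such surgeries, $H_1(Y;\mathbb Q)^-$ has dimension $b$. The surjectivity of $u_*$ then implies that $u_1,\dots,u_b$ represent a basis of $H^1(Y;\Z)^-$.

Finally, if $q$ has rank $2\lfloor b/2\rfloor$, then $h=2^{\lceil b/2\rceil}$ by Theorem \ref{bounds}.
\end{proof}

\bigskip

\section{Some open questions}

When the fixed link has $n$ components, $\HMRb_*$ carries operators $\upsilon_1,\dots,\upsilon_n$ with equal squares \cite{Li}. Theorem \ref{main} determines the action of each one separately, but we have not followed their joint action through the proof.

\begin{quest}
Which automorphisms of $H(\Lambda,\Omega_{q,c})$ correspond to the involutions $\upsilon_i\upsilon_j^{-1}$?
\end{quest}

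Guth and Manolescu \cite{GM} have defined a real version of Heegaard Floer homology, which is expected to agree with Li's theory.

\begin{quest}
Does the analogue of Theorem \ref{main} hold for $\mathit{HFR}^\infty$? How is $\mu$ read off from a real Heegaard diagram?
\end{quest}

The surgeries in the proof of Theorem \ref{realize} give no control over the quotient $Y/\iota$.

\begin{quest}
Which collections $(q,c)$ occur for branched double covers of links in $S^3$?
\end{quest}

\end{document}
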